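\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,longtable,array}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Conventions}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
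\newcommand{\p}{\mathsf p}
\newcommand{\f}{\mathsf f}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bz}{\bar z}

\title[Uniqueness of toric Landau--Ginzburg models]{Uniqueness and Dolgachev--Nikulin duality for toric Landau--Ginzburg models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doran, Harder, Katzarkov, Ovcharenko and Przyjalkowski conjectured that the fibres of a toric Landau--Ginzburg model of a smooth Fano threefold $X$ are Dolgachev--Nikulin dual to the anticanonical surfaces in $X$. In higher Picard rank they verified this for one standard model in each family. We prove the conjecture for \emph{every} toric Landau--Ginzburg model of $X$ when $\rho(X)\geq 2$, $H^3(X,\QQ)=0$, and $X$ has a small toric degeneration. This covers 46 of the 88 families of higher Picard rank, including all the toric ones. More precisely, we show that every such model is birational over the base to the standard one. The other 42 families remain open.
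\end{abstract}

\maketitle

\section{Introduction}

\subsection{Laurent polynomials as mirrors of Fano threefolds}

Mirror symmetry assigns a pencil of K3 surfaces to a smooth Fano threefold $X$. In practice the pencil is given by a Laurent polynomial $\p\in\CC[x^{\pm1},y^{\pm1},z^{\pm1}]$. Let $I_\p(t)$ be the generating series of the constant terms of the powers of $\p$. Following \cite{Prz} and \cite[\S6.1]{DHKOP}, a log Calabi--Yau compactified \emph{toric Landau--Ginzburg model} of $X$ is a polynomial $\p$ with the following properties.
\begin{itemize}
\item \textbf{Period condition.} The series $I_\p$ is the regularized quantum period of $X$.
\item \textbf{Calabi--Yau condition.} The torus is an open subset of a smooth projective threefold $Z$, and $\p$ extends to a morphism $\f\colon Z\to\PP^1$ with $-K_Z\sim\f^*(\infty)$.
\item \textbf{Toric condition.} The threefold $X$ degenerates to a normal toric variety whose fan polytope is the Newton polytope of $\p$.
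\end{itemize}
The Newton polytope need not be reflexive, the coefficients are arbitrary complex numbers, and $\f^*(\infty)$ need not have normal crossings. The period condition sees only the transcendental cohomology of the fibres, and only with rational coefficients. Two models of $X$ could therefore differ by an isogeny, or by a twist which changes the monodromy of the algebraic classes.

\subsection{Picard lattices of arbitrary toric Landau--Ginzburg models}

Equip $\Pic(X)$ with the form $(\alpha,\beta)\mapsto -K_X\cdot\alpha\cdot\beta$. Its orthogonal complement in the K3 lattice is $H\oplus\Pic(X)^\vee$, where $H$ is the hyperbolic plane and $\Pic(X)^\vee$ is the Dolgachev--Nikulin dual lattice \cite{Dol}.

\begin{conjecture}[{\cite[Conjecture 1.1]{DHKOP}}]\label{conj}
If $F$ is a general fibre of a log Calabi--Yau compactified toric Landau--Ginzburg model $\f\colon Z\to\PP^1$ of $X$, then
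\[
\im\bigl(H^2(Z,\ZZ)\to H^2(F,\ZZ)\bigr)\cong\Pic(X)^\vee .
\]
\end{conjecture}

For each of the 88 families with $\rho(X)\geq2$, the paper \cite{DHKOP} takes one polynomial from \cite{CP} and calls it the \emph{standard} model.

\begin{theorem}[{\cite[Theorem 1.4]{DHKOP}}]\label{thm:old}
The standard models satisfy Conjecture~\ref{conj}.
\end{theorem}

The lattice in question is a birational invariant of the pencil. So Theorem~\ref{thm:old} extends to all mutations of the standard models, and thus to the Minkowski polynomials with the same periods \cite{ACGK}. In Picard rank one the lattice was computed in \cite{ILP}, and models whose fibres are assumed to carry the expected polarization are known to be birational to each other \cite{Prz}. For Givental's mirrors of toric threefolds see \cite{Ued}. In higher Picard rank we know of no earlier result on the conjecture that applies to an arbitrary model.

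\begin{definition}
Let $\mathcal S$ be the class of smooth Fano threefolds with $\rho(X)\geq2$ and $H^3(X,\QQ)=0$ which degenerate to a toric Fano threefold with at most nodes. By \cite{Gal}, it consists of the 46 families
\begin{center}
2.20--2.22, 2.24, 2.26, 2.27, 2.29--2.36, 3.10, 3.12, 3.13, 3.15--3.31, 4.3--4.12, 5.2, 5.3.
\end{center}
\end{definition}

A lattice polytope $P$ is \emph{Fano} if its vertices are primitive and the origin is an interior point. We put $\deg P=3!\Vol(P^*)$, where $P^*$ is the polar polytope, and $\Omega_0=dx\wedge dy\wedge dz/xyz$.

\begin{theorem}\label{thm:main}
Let $X\in\mathcal S$ have standard model $\p$. Let $\p'$ be a Laurent polynomial satisfying the period and Calabi--Yau conditions, whose Newton polytope $P'$ is Fano with $\deg P'\geq(-K_X)^3$. Then there is a birational transformation $\chi$ of the torus such that $\p'\circ\chi=\p$ and $\chi^*\Omega_0=\pm\Omega_0$.
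\end{theorem}

\begin{corollary}\label{cor:main}
Conjecture~\ref{conj} holds for all toric Landau--Ginzburg models of all $X\in\mathcal S$.
\end{corollary}

\begin{remark}
The degree hypothesis is necessary. The polynomial $xy+\frac1{xy}+\frac xy+\frac yx+z+\frac1z$ satisfies the period and Calabi--Yau conditions for $(\PP^1)^3$. Its fibre at infinity has 24 triple points instead of 48, so it is not birational to the standard model.
\end{remark}

\subsection{Method}

We rebuild the integral cohomology of the fibres of $\p'$ in three steps.
\begin{enumerate}
\item A volume estimate shows that the transcendental lattice of $\p$ embeds isometrically into that of $\p'$.
\item The singular fibres recover the algebraic classes which are moved by monodromy.
\item The rationality and smoothness of the total space exclude a finite overlattice.
\end{enumerate}
Theorem~\ref{thm:old} is used as an input.

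Several ideas come from elsewhere. Lattices in a fixed rational local system are compared through monodromy orbits in \cite{DM}. The positive real cycle and its transport around the K\"ahler torus appear in \cite{Iri}, and the corresponding critical point is the conifold point of \cite{Gal2}. Periods are expressed through tropical volumes in \cite{AGIS}. For positive polynomials in two variables with the period of $\PP^2$, the area of the polar polygon is computed from the period in \cite[Theorem 3.3]{AH}. Lemma~\ref{lem:duval} is a variant of a criterion of \cite{Wan,Tos}.

\subsection{Outline}

Section~\ref{sec:fibres} concerns an arbitrary log Calabi--Yau compactification. In Section~\ref{sec:standard} we determine the monodromy of the standard models. Section~\ref{sec:proof} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Appendix~\ref{app} lists the standard models and their singular values.

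\begin{conventions}
We work over $\CC$ and number the families as in \cite{DHKOP}. We identify $H_2$ and $H^2$ of a K3 surface. A \emph{root} is a vector of square $-2$, and $M^*$ is the dual of a lattice $M$. The Weyl group of a root lattice $R$ is $\mathcal W(R)$.
\end{conventions}

\section{Fibres of log Calabi--Yau compactifications}\label{sec:fibres}

In this section $\p$ is any polynomial satisfying the Calabi--Yau condition. Put $Y=\f^{-1}(\CC)$, and let $\Omega$ be a nowhere vanishing $3$-form on $Y$. On the torus we may write $\Omega=\mathbf x^m\Omega_0$ for a monomial $\mathbf x^m$. On a smooth fibre $F=F_\lambda$ we put
\[
\omega=(2\pi i)^{-2}\Res\frac{\Omega}{\lambda-\f},\qquad \|\omega\|^2=\int_F\omega\wedge\bar\omega .
\]

\subsection{Lattices}

Let $L$ be the image of $H^2(Z,\ZZ)$ in $H^2(F,\ZZ)$, and let $V=L^\perp$. Let $T\subset V$ be the transcendental lattice of a very general fibre, and let $A$ be its orthogonal complement in $V$. We write $\Gamma$ for the monodromy group and $g_b$ for the local monodromy at $b\in\PP^1$. The latter depends on a path from the base point to $b$, which we suppress.

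\begin{lemma}\label{lem:basic}
The surface $F$ is K3, and $L=H^2(F,\ZZ)^\Gamma$. The lattice $A$ is negative definite and has no roots. If $g_\infty$ has a Jordan block of size $3$, then $T_\CC$ is irreducible, and it is the only constituent of $H^2(F,\CC)$ with such a block.
\end{lemma}

\begin{proof}
The canonical class of $F$ is trivial. As $Z$ is rational, $\chi_{\mathrm{top}}(F)=-K_Z\cdot c_2(Z)=24$. The components of $F$ are deformation equivalent, so $F$ is a single K3 surface. Invariant classes are algebraic by the invariant cycle theorem. They descend to the generic fibre by Tsen's theorem, and so extend to $Z$. The lattice $A$ consists of algebraic classes orthogonal to an ample class, which gives the second claim.

The monodromy is semisimple, and there is at most one block of size $3$ because $h^{2,0}=1$. The constituent containing that block has multiplicity one. It is therefore defined over $\QQ$ and is a subvariation of Hodge structure. It contains $H^{2,0}$, so it equals $T_\CC$.
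\end{proof}

\subsection{Du Val fibres}

We call $b\in\CC$ a \emph{du Val value} if $F_b$ is a K3 surface with at most du Val singularities. The vanishing cycles then span a root lattice $R_b\subset V$, and the period point has a limit $[\omega_b]$. We use the following standard facts; see \cite{AGV,Huy}.
\begin{itemize}
\item[(D1)] Since $Y$ is smooth, $g_b$ is a Coxeter element of $\mathcal W(R_b)$. In particular, $(g_b-1)R_b^*=R_b$.
\item[(D2)] By simultaneous resolution, the roots of $R_b$ are exactly the roots of $V$ orthogonal to $\omega_b$.
\item[(D3)] Since $\Omega$ does not vanish, at a singular point with Coxeter number $h$ some vanishing period of $\omega$ has leading term a nonzero multiple of $(\lambda-b)^{1/h}$. Hence $e^{2\pi i/h}$ is an eigenvalue of $g_b$ on the projection to $T_\CC$ of the corresponding component of $R_b$.
\end{itemize}

\begin{lemma}\label{lem:duval}
Let $b\in\CC$. Suppose that $g_b|_T$ has finite order and that $(g_b-1)T$ is negative definite or zero. Then $b$ is a du Val value. If $g_b|_T$ is a reflection, then $F_b$ has only nodes. If $g_b|_T$ is trivial, then $F_b$ is smooth.
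\end{lemma}

\begin{proof}
After a finite base change, the period map extends over $b$ \cite{Sch}. The limit $\omega_b$ is an eigenvector of $g_b$ with $\omega_b\cdot\bar\omega_b>0$, so it is invariant. Choose a $g_b$-invariant $\gamma\in T$ with $\omega_b\cdot\gamma\ne0$. Near $b$, the norm $\|\omega\|$ is comparable to the modulus of the single-valued holomorphic function $\omega\cdot\gamma$. This function is square integrable because $\Omega$ is. Hence $\|\omega\|$ is bounded.

Let $\pi\colon\widetilde Y\to Y$ be a log resolution of $(Y,F_b)$, with $\pi^*F_b=\sum m_iE_i$ and $K_{\widetilde Y}=\sum k_iE_i$. A divisor with $k_i+1<m_i$ would make $\|\omega\|^2$ grow like a negative power of $|\lambda-b|$. Two intersecting divisors with $k_i+1=m_i$ would make it grow at least logarithmically. So neither occurs. In particular $F_b$ is reduced, and its components satisfy $k_i+1=m_i$.

By the connectedness theorem \cite[Theorem 5.48]{KM}, the union of the divisors with $k_i+1=m_i$ is connected. Hence there is only one, and $(Y,F_b)$ is plt. Thus $F_b$ is normal with canonical singularities \cite[Theorem 5.50, Proposition 5.51]{KM}. The last two claims follow from (D3).
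\end{proof}

\begin{lemma}\label{lem:gen}
If every $b\in\CC$ is a du Val value, then $V$ is generated by the lattices $R_b$ and by $V\cap(g_\infty-1)V_\QQ$.
\end{lemma}

\begin{proof}
A class $\gamma\in V$ pairs trivially with $H^2(Z,\ZZ)$, so its image in $H_2(Z,\ZZ)$ is torsion. This group is torsion free, since $Z$ is rational \cite{AM}. Write $Z=Z_0\cup Z_\infty$, where $Z_\infty$ lies over a small disc around $\infty$ and $Z_0$ lies over the complementary disc. The map $H_2(F)\to H_2(Z_0\cap Z_\infty)$ is onto by the Wang sequence. By Mayer--Vietoris, $\gamma=\gamma_0+\gamma_\infty$, where $\gamma_0,\gamma_\infty\in H_2(F,\ZZ)$ vanish in $Z_0$ and $Z_\infty$ respectively. The first is a sum of vanishing cycles. The second is orthogonal to the invariants of $g_\infty$ by the local invariant cycle theorem.
\end{proof}

\subsection{Periods and the degree of the Newton polytope}

Let $F^\circ$ be the intersection of $F$ with the torus.

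\begin{lemma}\label{lem:volume}
Suppose that the Newton polytope $P$ of $\p$ is Fano, and let $|\lambda|\gg0$.
\begin{enumerate}
\item There is a $2$-torus $\delta\subset F_\lambda^\circ$ whose class lies in $V$, has $\delta^2=0$, and satisfies
\[
(2\pi i)^{-2}\int_\delta\Res\frac{\Omega_0}{\lambda-\p}=\lambda^{-1}I_\p(\lambda^{-1}).
\]
\item If $m\neq0$, then $\|\lambda\omega\|^2$ grows at least like a positive power of $|\lambda|$. If $m=0$, then
\[
\liminf_{\lambda\to\infty}\frac{\|\lambda\omega\|^2}{\log^2|\lambda|}\geq\frac{\deg P}{2\pi^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\xi=(\log|x|,\log|y|,\log|z|)/\log|\lambda|$, and let $\Delta=\{\xi:\langle\nu,\xi\rangle\leq1\text{ for all }\nu\in P\}$. Fix a vertex $\nu$ of $P$ and a compact subset of the interior of the corresponding facet of $\Delta$. For $\xi$ near this subset, $\mathbf x^\nu$ dominates the other monomials of $\p$ by a power of $|\lambda|$. Complete $\mathbf x^\nu$ to a system of monomial coordinates by $x_1,x_2$. In this region $F_\lambda$ is a graph over $(x_1,x_2)$, and
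\[
\lambda\omega=\pm(2\pi i)^{-2}(1+o(1))\,\mathbf x^m\,d\log x_1\wedge d\log x_2 .
\]

Let $\delta$ be the part of the graph where $|x_1|$ and $|x_2|$ are fixed. It can be moved off itself, so $\delta^2=0$. It misses the boundary divisors, which generate $\Pic(Z)$, so $\delta\in V$. The tube around $\delta$ is the difference of two $3$-tori $\{\xi=\mathrm{const}\}$, one inside $\Delta$ and one outside. Expanding in geometric series, the integrals of $(2\pi i)^{-3}\Omega_0/(\lambda-\p)$ over them are $\lambda^{-1}I_\p(\lambda^{-1})$ and $0$. This proves (1).

If $m\ne0$, then $\langle m,\xi\rangle>0$ on an open subset of some facet, which gives the first claim of (2). Let $m=0$, and give each facet the measure $d\xi/d\langle\nu,\xi\rangle$. A region of measure $S$ contributes $(S/\pi^2+o(1))\log^2|\lambda|$ to $\|\lambda\omega\|^2$. The total measure of $\partial\Delta$ is $3\Vol(\Delta)=\frac12\deg P$.
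\end{proof}

\section{Standard models and their deformations}\label{sec:standard}

From now on $X\in\mathcal S$, and $\p$ is its standard model, with $\Omega=\Omega_0$.

\subsection{The K\"ahler torus}

All coefficients of $\p$ equal $1$. Its Newton polytope $P$ is reflexive, and the facets of $P$ are unimodular triangles and parallelograms. The toric variety with fan polytope $P$ is a degeneration of $X$ with at most nodes \cite{Gal}. By \cite[Theorem 1.4]{JR}, it has the same Picard group and intersection numbers as $X$. Thus $N=\Pic(X)$ is the group of integral piecewise linear functions on the fan, modulo linear functions. The class $c=-K_X$ takes the value $1$ at each vertex, and $c^2=(-K_X)^3$.

After a choice of representatives, each $a\in\TT=N\otimes\CC^*$ defines a polynomial $\p_a=\sum a_\nu\mathbf x^\nu$, with $\p_1=\p$. Its facet polynomials are trinomials or products of two binomials. The construction of \cite[Proposition 3.6]{DHKOP} gives a smooth family of compactifications $Z_a$ with simple normal crossings fibres at infinity. Each $Z_a$ is obtained from a smooth toric threefold by blowing up smooth rational curves, which are labelled independently of $a$. In particular $H^3(Z,\QQ)=0$, and $Z$ is defined over $\QQ$.

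For real $\lambda\gg0$, the positive real locus of $F_\lambda$ is a sphere. It is the vanishing cycle of the minimum of $\p$ on the positive orthant, and it meets $\delta$ transversally in one point. Its class $v\in V$ thus satisfies $v^2=-2$ and, with a suitable orientation, $\delta\cdot v=1$. So $\delta$ and $v$ span a copy of $H$, and $V=H\oplus M$ for some lattice $M$. For $\alpha\in M$, define an isometry $\exp(\alpha)$ of $V$ by
\[
\delta\mapsto\delta,\qquad v\mapsto v+\alpha-\tfrac12\alpha^2\delta,\qquad \beta\mapsto\beta-(\alpha\cdot\beta)\delta\quad(\beta\in M).
\]
We can write $\omega=(\omega\cdot\delta)\exp(\tau)(v+\delta)$ with $\tau\in M_\CC$.

\begin{proposition}\label{prop:loops}
There is an isometry $M\cong N$ under which transport along a loop $\alpha\in\pi_1(\TT)=N$, with $|\lambda|$ kept large, acts on $V$ as $\exp(\alpha)$. Moreover, $g_\infty=\exp(c)$ and $\|\lambda\omega\|^2\sim\frac{c^2}{2\pi^2}\log^2|\lambda|$.
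\end{proposition}

\begin{proof}
The transport fixes $\delta$ and acts trivially on the cohomology of the strata of the fibre at infinity. Since $\delta$ is the vanishing cycle of a triple point, $\delta^\perp/\delta$ is the middle graded piece of the limit mixed Hodge structure. The transport therefore acts trivially on $\delta^\perp/\delta$. So it equals $\exp(\iota(\alpha))$ for a homomorphism $\iota\colon N\to M$.

Let $\alpha=jc+\alpha_0$ with $j\gg0$, and consider the surfaces $\p_a=1$ with $a=t^\alpha$ and $t\to0^+$. We have $\omega\cdot\delta\to1$, and the nilpotent orbit theorem \cite{Sch} gives $\tau=\iota(\alpha)\log t/2\pi i+O(1)$. Hence $\iota(\alpha)^2\geq0$ and
\[
\omega\cdot v=-(\omega\cdot\delta)\bigl(1+\tfrac12\tau^2\bigr)=\bigl(\iota(\alpha)^2+o(1)\bigr)\frac{\log^2t}{8\pi^2}.
\]
On the other hand, $v$ is a convex surface in logarithmic coordinates, and $(2\pi)^2|\omega\cdot v|$ is the integral of $1/|\nabla\p_a|$ over it. The integrand is uniformly bounded, since the monomials which are not small at a given point lie in one facet of $P$. After division by $|\log t|$, the surface converges to the boundary of the polytope $\{\langle\nu,\xi\rangle\leq\alpha(\nu)\}$. On the facet labelled by $\nu$, the gradient converges to $\nu$. The lattice area of this boundary is $\frac12\alpha^2$, so $|\omega\cdot v|\sim\alpha^2\log^2t/8\pi^2$.

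These classes $\alpha$ are Zariski dense, so $\iota$ is an isometric embedding. By Theorem~\ref{thm:old}, the lattices $M$ and $N$ have the same rank and discriminant. Hence $\iota$ is an isomorphism. Rescaling $\p$ is the loop $c$, so $g_\infty=\exp(c)$. Finally, $\|\omega\|^2=2|\omega\cdot\delta|^2(\Imag\tau)^2$.
\end{proof}

\subsection{Symmetries and singular fibres}

Appendix~\ref{app} assigns to $X$ a finite group $W$ of automorphisms of $N$, which is trivial for 27 of the families. It is induced by birational symmetries of the family $\{\p_a=\lambda\}$ which preserve $\delta$ and $v$ up to a common sign. After correcting that sign, $W$ acts on $V=H\oplus N$ through its action on $N$, and commutes with $\Gamma$. Since $T_\CC$ is irreducible and contains $\delta$, we have $T\subset V^W$. The same inclusion holds for $\p_a$ whenever $a\in N^W\otimes\CC^*$. Put $\rho^W=\rk N^W$.

\begin{proposition}\label{prop:fibres}
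We have $T=V^W=H\oplus N^W$, and every $b\in\CC$ is a du Val value. The singular fibres over $\CC$ are as follows.
\begin{enumerate}
\item For Families 4.3 and 4.8 there is one value $b_*$ at which $R_{b_*}$ has type $A_3$ and $g_{b_*}|_T$ rotates a plane through a right angle. There are six other singular values.
\item For the other families there are $2\rho^W+2$ singular values.
\item At each singular value $b\neq b_*$, the map $g_b|_T$ is a reflection. The lattice $R_b$ has an orthogonal basis of roots $r_1,\dots,r_d$ which $W$ permutes transitively, and $d\leq3$.
\end{enumerate}
Moreover, the reflection $s_v$ belongs to $\Gamma$.
\end{proposition}

\begin{proof}
Let $j$ be the inclusion of the regular values into $\PP^1$. Then $H^1(\PP^1,j_*T_\QQ)$ is a summand of $H^3(Z,\QQ)=0$. The Euler characteristic formula, with $\rk(g_\infty-1)T=2$, gives
\begin{equation}\label{eq:euler}
\sum_{b\in\CC}\rk(g_b-1)T=2\rk T-2\leq2\rho^W+2 .
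\end{equation}
By Lemma~\ref{lem:duval}, each critical value contributes to the sum. Appendix~\ref{app} exhibits one of the following:
\begin{itemize}
\item $2\rho^W+2$ distinct critical values;
\item $2\rho^W+1$ distinct irrational critical values;
\item for Families 4.3 and 4.8, $2\rho^W+1=7$ distinct critical values, one of which is attained at a singular point of type $A_3$.
\end{itemize}
In all cases equality holds in \eqref{eq:euler}, so $T=V^W$. In the second case, the remaining contribution occurs at a rational value by Galois invariance, so this value is new. In the third case $\rk A=1$, so the eigenvalues $\pm i$ of the $A_3$ point occur in $T$. Thus every nontrivial $g_b|_T$ with $b\ne b_*$ is a reflection. It is a reflection in a negative vector, as monodromy preserves the orientation of positive planes.

Lemma~\ref{lem:duval} now applies at every $b$. By (D3), all components of $R_{b_*}$ have type $A_3$. There is only one, since $\rk R_{b_*}\leq\rho(X)=4$. For $b\ne b_*$, the group $W$ preserves $R_b$ by (D2). By (D3), we may choose the signs of the $r_i$ so that their projections to the line $(g_b-1)T_\QQ$ point the same way. Then $W$ permutes them, and it does so transitively because $R_b^W$ has rank one. We have $d-1\leq\rk A\leq2$ except for Family 5.3, where $d\leq3$ by Appendix~\ref{app}.

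Finally, $v$ is a $W$-invariant vanishing root at a positive value, and $b_*$ is negative. So the fibre of $v$ has $d=1$.
\end{proof}

Let $B\subset\TT$ be the Zariski-open set of those $a$ for which all finite values are du Val, and put $B^W=B\cap(N^W\otimes\CC^*)$. Both sets contain $1$.

\subsection{The orbit of the vanishing torus}

By a \emph{vanishing root} we mean a root of some $R_b$, for some path to $b$.

\begin{proposition}\label{prop:orbit}
\begin{enumerate}
\item The orbit $\Gamma\delta$ spans $T$.
\item The lattice $V$ is spanned by $\delta$ and the vanishing roots.
\item If $A\neq0$, then some vanishing root $r\notin T$ has odd product with some vector of $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N_1$ be $N$ or $N^W$. Let $U\subset B\cap(N_1\otimes\CC^*)$ be the open set where the number of singular fibres is maximal. The regular values form a fibre bundle over $U$, with a section near infinity, and $\pi_1(U)\to N_1$ is onto. So for $a\in U$, the monodromy group $\Gamma_a$ of $\p_a$ is normalized by $\exp(N_1)$. Together these two groups generate the monodromy of the whole family over $U$.

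Let $E_a$ be the span of $\Gamma_a\delta$. It is stable under $\exp(N_1)$. For $a$ near $1$, it contains $s_v\delta-\delta=v$. Hence
\begin{equation}\label{eq:span}
E_a\supset H\oplus N_1\qquad\text{for $a\in U$ near $1$.}
\end{equation}

Take $N_1=N$. For $a$ near $1$, the group $\Gamma_a$ lies in the group generated by the reflections in the vanishing roots of $\p$. This gives (2). If (3) failed, these reflections would preserve the proper sublattice $T+2V$, contradicting \eqref{eq:span}.

Take $N_1=N^W$. The bound \eqref{eq:euler} holds throughout $B^W$. So $1\in U$ except for Families 4.3 and 4.8, and this gives (1) for all the other families.

In the two remaining cases put $E=E_1$. Five of the singular values are Galois conjugate to the minimum of $\p$ on the positive orthant. The line spanned by $\delta$ is the image of $(g_\infty-1)^2$, so for each prime $\ell$ the local system $E\otimes\ZZ_\ell$ is Galois stable. Therefore $E$ contains the vanishing roots at these five values, and their reflections act trivially on $E^*/E$. So does $g_\infty$, since $\delta,c\in E$. Only one reflection and $g_{b_*}$ remain, and the product of all the local monodromies is $1$. Hence $g_{b_*}^2$ acts trivially on $E^*/E$.

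Identify $T\cap R_{b_*}$ with $\ZZ[i]$, carrying the form $-2|\cdot|^2$, so that $g_{b_*}$ is multiplication by $\pm i$. This lattice has no proper even overlattice, so it is primitive in $T$. Its intersection with $E$ is an ideal $(\kappa)$, and $E^*$ projects onto the dual lattice $(2\bar\kappa)^{-1}\ZZ[i]$. Now $1-g_{b_*}^2$ is twice this projection. Thus $\bar\kappa^{-1}\in(\kappa)$, so $\kappa$ is a unit and $E\supset T\cap R_{b_*}$.

For $a\in U$ near $1$, the group $\Gamma_a$ is generated by $\Gamma$ and by elements of $\mathcal W(R_{b_*})$ which preserve $T$. These move vectors of $T$ by elements of $T\cap R_{b_*}$. So $E=E_a=T$.
\end{proof}

\subsection{Noether--Lefschetz points}

We say that $Z_a$ \emph{meets} a set $\mathcal U\subset T^*$ if, for some $b\in\CC$, the period point $[\omega_b]$ of $Z_a$ is orthogonal to a vector of $\mathcal U$.

\begin{lemma}\label{lem:wall}
Suppose that $X$ is not in Family 4.3 or 4.8. Let $\mathcal U\subset T^*$ be a set of vectors of one negative square, invariant under $\Gamma$ and $\exp(N^W)$. Assume that no vector of $\mathcal U$ is orthogonal to both $\delta$ and $c$. If $Z_a$ meets $\mathcal U$ for one $a\in B^W$, then it does so for all $a\in B^W$.
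\end{lemma}

\begin{proof}
By the previous proof, $\mathcal U$ is invariant under the monodromy of the family over $B^W$. Let $\Sigma\subset B^W\times\CC$ be the locus where the period is orthogonal to a vector of $\mathcal U$. Locally, after a finite base change, the period map is holomorphic and only finitely many vectors of $\mathcal U$ are relevant. So $\Sigma$ is locally the zero set of one holomorphic function.

We claim that $\Sigma$ is proper over $B^W$. If $a$ stays in a compact set and $\lambda\to\infty$, then $\Imag\tau=c\log|\lambda|/2\pi+O(1)$. Suppose that $u=k(v+\delta)+\beta+s\delta\in\mathcal U$ is orthogonal to $\omega$, where $k,s\in\ZZ$ and $\beta\in(N^W)^*$.

If $k\neq0$, then $(\tau-\beta/k)^2=u^2/k^2$. The real part of $\tau-\beta/k$ is then orthogonal to $\Imag\tau$, so its square is nonpositive. This forces $(\Imag\tau)^2\leq|u^2|$, which fails for large $|\lambda|$. If $k=0$, then $\beta^2=u^2$ and $\beta\cdot\Imag\tau=0$. The hyperplanes $\beta^\perp$ are locally finite in the positive cone. So for large $|\lambda|$ we get $\beta\cdot c=0$, which is excluded.

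Thus $\Sigma$ is a nonempty hypersurface, finite over the irreducible variety $B^W$. Hence it maps onto $B^W$.
\end{proof}

\section{Dolgachev--Nikulin duality for arbitrary toric Landau--Ginzburg models}\label{sec:proof}

Let $\p'$ be as in Theorem~\ref{thm:main}. We mark with a prime the objects attached to it in Section~\ref{sec:fibres}.

\subsection{The transcendental lattice}

\begin{proposition}\label{prop:T}
We have $\Omega'=\Omega_0$. There is an isometric embedding of local systems $\varphi\colon T\to T'$, of finite index, with $\varphi(\delta)=\delta'$ and $\varphi(\omega)=\omega'$.
\end{proposition}

\begin{proof}
The analytic continuations of $\lambda^{-1}I_\p(\lambda^{-1})=\omega\cdot\delta$ span a local system isomorphic to $T_\CC$. By the period condition and Lemma~\ref{lem:volume}(1), $T_\CC$ is a constituent of $H_2(F'^\circ,\CC)$. The kernel of $H_2(F'^\circ)\to H_2(F')$ is a quotient of the first cohomology of the curve $F'\setminus F'^\circ$. Its Jordan blocks at infinity therefore have size at most $2$. So $T_\CC$ occurs in $H^2(F',\CC)$, and Lemma~\ref{lem:basic} gives an isomorphism $\varphi\colon T_\QQ\to T'_\QQ$, unique up to a scalar. By Schur's lemma and the theorem of the fixed part \cite{Sch}, it preserves the Hodge structure and multiplies the form by some $k\in\QQ_{>0}$.

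The ratio $\omega'/\varphi(\omega)$ is a rational function of $\lambda$. For a rational function $R$, the form $R(\f)\Omega$ is regular on $Y$ exactly when $|R|^2\|\omega\|^2$ is locally integrable on $\CC$. This happens exactly when $R$ is a polynomial. The same is true of $\omega'$, so the ratio is constant. In particular $\|\lambda\omega'\|$ grows logarithmically, and $\Omega'=\Omega_0$ by Lemma~\ref{lem:volume}(2).

Now $\omega'\cdot\delta'=\omega\cdot\delta$ for all large $\lambda$. Since $T'_\CC$ is irreducible, the projection of $\delta'$ to $T'_\QQ$ is a multiple of $\varphi(\delta)$, and so it is isotropic. As $\delta'^2=0$ and $A'$ is definite, we get $\delta'\in T'$. Scale $\varphi$ so that $\varphi(\delta)=\delta'$. Then $\omega'=\varphi(\omega)/k$ and $\|\omega'\|^2=\|\omega\|^2/k$. Lemma~\ref{lem:volume}(2) and Proposition~\ref{prop:loops} give
\[
(-K_X)^3\leq\deg P'\leq(-K_X)^3/k .
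\]
On the other hand, $\varphi(T)\subset T'$ by Proposition~\ref{prop:orbit}(1). So $k=\varphi(\delta)\cdot\varphi(v)$ is an integer, and $k=1$.
\end{proof}

We regard $T$ as a sublattice of $T'$. By Lemma~\ref{lem:duval}, every finite value of $\f'$ is du Val, and $\f$ and $\f'$ have the same singular values. We always compute $R_b$ and $R'_b$ along the same path.

\subsection{The algebraic classes moved by monodromy}

\begin{lemma}\label{lem:local}
Suppose that either $b=b_*$, or $R_b=\langle r_1,\dots,r_d\rangle$ and $r_1\cdot T\not\subset2\ZZ$. Then there is an isometry $R_b\to R'_b$ compatible with the projections to $T_\QQ$.
\end{lemma}

\begin{proof}
Let $b\ne b_*$, and put $\sigma=r_1+\dots+r_d\in T$. Each $r_i$ projects to $\sigma/d$. Since $r_1\cdot\sigma=-2$, we have $r_1\cdot T=\ZZ$. The lattice $R'_b$ has an orthogonal basis of roots $r'_j$, and $\sigma=\sum c_jr'_j$ with $c_j\in\QQ$ and $\sum c_j^2=d$. The root $r'_j$ projects to $c_j\sigma/d$. This is nonzero by (D3), and it has integral products with $T$. So each $c_j$ is a nonzero integer. As $d\leq3$, there are $d$ roots $r'_j$, and we may take all $c_j=1$.

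Let $b=b_*$. By (D3), every component of $R'_b$ has type $A_3$. The plane $(g_b-1)T_\QQ$ is spanned by a root $r\in T$ and by $g_br$. By (D2) both lie in $R'_b$, and they lie in the same component. Any other component would be orthogonal to $T$, contradicting (D3). So $R_b$ and $R'_b$ are copies of $A_3$ which share this eigenplane of the Coxeter element. The identity of the plane extends to an isometry between them.
\end{proof}

\begin{proposition}\label{prop:V}
The inclusion $T\subset T'$ extends to an isometric embedding $\psi\colon V\to V'$.
\end{proposition}

\begin{proof}
We may assume that $W\neq1$. Choose $w\in W$ with $V^w=T$. Then $1-w$ maps the projection of $V$ to $A_\QQ$ into $A$. So the index $[V:T\oplus A]$ divides $\det(1-w|_A)$. A fibre with $d=2$, or the fibre over $b_*$, contributes to $A$ a sublattice $\langle-4\rangle$. A fibre with $d=3$ contributes $A_2(-2)$. Neither lattice has a proper even overlattice. In the first case some root of $R_b$ has order $2$ in $V/(T\oplus A)$, and in the second some root has order $3$.

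\emph{Families other than 4.7 and 5.3.} Either $\rk A=1$ and the determinant is $2$, or $A_\QQ$ is an irreducible $W$-module of rank $2$ and the determinant is $3$. Hence $V=T+R_b$ whenever $R_b\not\subset T$. By Proposition~\ref{prop:orbit}(3), we can choose such a $b$ to which Lemma~\ref{lem:local} applies.

\emph{Family 4.7.} Here $|W|=2$ and $\rk A=2$, and $V$ has odd discriminant $39$. Choose $R_b=\langle r_1,r_2\rangle$ to which Lemma~\ref{lem:local} applies, and put $e=r_1-r_2\in A$. As $e/2\notin V^*$, Proposition~\ref{prop:orbit}(2) gives a vanishing root having odd product with $e$. This root belongs to a two-nodal fibre. The vector $\hat e\in A$ of that fibre satisfies $e\cdot\hat e=\pm2$, and its monodromy $g$ acts on $A$ as the reflection in $\hat e$. So $e\cdot ge=-2$. It follows that $A\cong A_2(-2)$ and $V=T+R_b+gR_b$.

The lattice $gR_b$ is $R_b$ for another path, so Lemma~\ref{lem:local} applies to it too. We obtain roots $r'_1,r'_2$ and $s'_1,s'_2$ in $V'$, with differences $e',e''\in A'$. Put $\sigma=r_1+r_2$. Then
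\[
4\,r_1\cdot gr_1=\sigma\cdot g\sigma+e\cdot ge,\qquad 4\,r'_1\cdot s'_1=\sigma\cdot g\sigma+e'\cdot e''.
\]
Hence $e'\cdot e''\equiv2\pmod 4$, while $|e'\cdot e''|\leq4$. After exchanging $s'_1$ and $s'_2$ if necessary, we have $e'\cdot e''=-2$. This defines $\psi$.

\emph{Family 5.3.} Here $X$ is the product of $\PP^1$ with the del Pezzo surface of degree $6$. The lattice $N^W$ has an isotropic basis $e_1,e_2$ with $e_1\cdot e_2=6$ and $c=e_1+3e_2$. Squares in $T^*$ therefore lie in $\frac13\ZZ$, and they are integers for vectors orthogonal to both $\delta$ and $c$. If $r_1\cdot T\subset2\ZZ$, then $\sigma/2d\in T^*$ would have square $-1/2d$. So Lemma~\ref{lem:local} applies to every singular fibre. In particular, the vanishing roots of $\f'$ have projections to $T_\QQ$ of square $-2$, $-1$ or $-\frac23$.

Replace the term $1/x$ of $\p$ by $\varepsilon/x$. The singular values become $\mu\pm2\sqrt\varepsilon$ with $\mu=6,-2,-3$, carrying one, three and two nodes respectively. For $\varepsilon=1/16$, a two-nodal and a three-nodal fibre coincide. Transporting their roots to $\varepsilon=1$, we get mutually orthogonal lattices $R_b=\langle r_1,r_2\rangle$ and $R_{\hat b}=\langle s_1,s_2,s_3\rangle$. Every proper even overlattice of $\langle-4\rangle\oplus A_2(-2)$ has a root, so $A$ equals this lattice. The determinant is $6$, so $V=T+R_b+R_{\hat b}$. It remains to show that $R'_b\perp R'_{\hat b}$.

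The projections of $r'_1$ and $s'_j$ to $T_\QQ$ are orthogonal. Their projections to $A'_\QQ$ have squares $-1$ and $-\frac43$. So the three integers $r'_1\cdot s'_j$ lie in $\{0,\pm1\}$, and their sum is $0$. If they are not all zero, then some $r'_1+s'_j$ is a root. Its projection to $T_\QQ$ has square $-\frac53$, and it is orthogonal to a period point for $\varepsilon=1/16$.

Let $\mathcal U$ consist of those projections of roots of $V'$ which have square $-\frac53$. This set is invariant, because monodromy and $\exp(N^W)$ act on $V'$. By Lemma~\ref{lem:wall}, $Z$ meets $\mathcal U$. By (D2) for $\f'$, some vanishing root of $\f'$ then has projection of square $-\frac53$. This is a contradiction.
\end{proof}

We identify $V$ with $\psi(V)$.

\begin{proposition}\label{prop:mono}
For every $b\in\CC$ we have $R'_b=R_b$ and $g'_b=g_b\in\mathcal W(R_b)$. Moreover, $V'=H\oplus N'$ for an even lattice $N'$ with $N\subset N'\subset N+\QQ c$.
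\end{proposition}

\begin{proof}
By (D2), $R_b\subset R'_b$. The element $g_b^{-1}g'_b\in\mathcal W(R'_b)$ fixes $T$ pointwise. It is therefore a product of reflections in roots orthogonal to $T$. As $A'$ has no roots, $g'_b=g_b$. By (D1), $R'_b=(g_b-1)(R'_b)^*\subset R_b$. Consequently $g'_\infty$ acts as $\exp(c)$ on $V$, and trivially on its orthogonal complement. Now apply Lemma~\ref{lem:gen} to $Z'$, and note that $\delta$ is primitive.
\end{proof}

\subsection{Overlattices}

\begin{proposition}\label{prop:over}
We have $V'=V$.
\end{proposition}

\begin{proof}
Suppose not. Let $c_0$ be the primitive vector of $N$ on the ray of $c$. Then $c_0/k\in N'$ for some prime $k$. So $2k^2$ divides $c_0^2$, $k^2$ divides the discriminant of $N$, and $c_0\cdot N\subset k\ZZ$. The first condition holds only in the following cases. The discriminants are those computed in \cite{DHKOP}.
\[
\begin{array}{c|l}
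k&\text{family (absolute value of the discriminant)}\\ \hline
2&2.29\,(16),\ 3.15\,(34),\ 3.22\,(18),\ 3.28\,(16),\ 4.4\,(40),\ 4.5\,(39),\ 4.9\,(31)\\
3&2.33\,(9),\ 2.34\,(9),\ 3.17\,(28),\ 3.18\,(26),\ 4.7\,(39),\ 5.2\,(44),\ 5.3\,(48)\\
5&3.29\,(12),\ 3.30\,(14)
\end{array}
\]
The second condition leaves 2.29, 2.33, 2.34, 3.28 and 4.4. A member of Family 4.4 is the blow-up of a rational curve of anticanonical degree $1$. The exceptional divisor has product $3$ with $c$, so the third condition fails there.

In the other four cases $N'=N+\ZZ c/k$. After renaming the variables,
\[
\p=\mathsf g(x,y)+z+C/z,\qquad C\in\{1,\ x,\ x+y\},
\]
where $\mathsf g=x+y+\frac1{xy}$ if $k=3$, and $\mathsf g=x+\frac1x+y+\frac1y$ if $k=2$. Multiplying $C$ by $\varepsilon$ defines a one-parameter subgroup of $\TT$. Its class $\eta\in N$ is the fibre of a del Pezzo fibration $X\to\PP^1$, so $\eta^2=0$. We complete $\eta$ to a basis of $N$ as follows.
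\[
\begin{array}{c|l|c|c}
\text{family}&\text{products}&c&c^\perp\subset N'\\ \hline
2.29&h^2=6,\ h\eta=4&2h+\eta&\langle-10\rangle\\
2.33&h^2=4,\ h\eta=3&3h+\eta&\langle-6\rangle\\
2.34&h^2=2,\ h\eta=3&3h+2\eta&\langle-6\rangle\\
3.28&h^2=0,\ e^2=-2,\ he=1,\ h\eta=e\eta=2&2h+2e+3\eta&A_2(-2)
\end{array}
\]
Thus $N'=N+\ZZ\eta/k$. The set $\mathcal U$ of roots of $V'$ which do not lie in $V$ satisfies the hypotheses of Lemma~\ref{lem:wall}. It contains $v\pm\eta/k$.

Let $\varepsilon>0$ be small, and put $\epsilon=\sqrt{\varepsilon C(1,1)}$. There are two critical points near $(1,1,\pm\epsilon)$, with values near $\mathsf g(1,1)$. The remaining singular values are close to the other critical values of $\mathsf g$. A loop of $\varepsilon$ around $0$ exchanges the two points. Their vanishing cycles are therefore $v$ and $v_1=\exp(\pm\eta)v=v\pm\eta$. Substitute
\[
x=e^{\sqrt\epsilon\,\xi_1},\qquad y=e^{\sqrt\epsilon\,\xi_2},\qquad z=\epsilon w,\qquad \lambda=\mathsf g(1,1)+2\epsilon\cos\theta .
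\]
As $\varepsilon\to0$, the fibre with its $2$-form converges on compact sets to the surface $Q(\xi_1,\xi_2)+w+w^{-1}=2\cos\theta$, where $Q$ is a nondegenerate quadratic form. This surface is a conic bundle over the $w$-line. For $0<\theta<\pi$, the cycles $v$ and $v_1$ become the spheres over the two arcs of the unit circle which join $e^{\pm i\theta}$. Their periods are proportional to the lengths of the arcs. Hence
\[
\frac{\omega\cdot v_1}{\omega\cdot v}\longrightarrow\pm\frac{\pi-\theta}{\theta},
\]
locally uniformly on a complex neighbourhood of $(0,\pi)$.

With the plus sign, Hurwitz's theorem would make the isotropic vector $v_1-v$ orthogonal to a period point near $\theta=\pi/2$. This is impossible, so the sign is minus. By Hurwitz's theorem again, the root $v+(v_1-v)/k\in\mathcal U$ is orthogonal to a period point near $\theta=\pi/k$. Lemma~\ref{lem:wall} shows that $Z$ meets $\mathcal U$. By (D2) for $\f'$, some $R'_b$ contains a root outside $V$. This contradicts Proposition~\ref{prop:mono}.
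\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have constructed an isometry $V\to V'$ which respects the periods and the monodromy. The lattice $V$ has signature $(2,\rho(X))$ with $\rho(X)\leq5$. So its primitive embedding into the K3 lattice is unique \cite[Theorem 1.14.4]{Nik}, and the isometry extends to $\Psi\colon H^2(F,\ZZ)\to H^2(F',\ZZ)$. The monodromy is trivial on $L$ and on $L'$. Hence $\Psi$ is an isomorphism of integral variations of Hodge structure.

Consider a very general fibre. Up to sign, $\Psi$ takes the ample cone of $F$ to a Weyl chamber in $\Pic(F')$. This chamber and the ample cone of $F'$ are both invariant under monodromy. The unique element of the Weyl group carrying one to the other therefore commutes with monodromy. After composing with it, we may assume that $\Psi$ takes a relatively ample class to a class which is ample on the generic fibre.

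By the global Torelli theorem \cite{Huy}, $\Psi$ is then induced by an isomorphism of families over a Zariski-open subset of $\PP^1$. This isomorphism is algebraic, since it is a section of a quasi-finite component of the relative scheme of isomorphisms. It gives a birational map $Z\dashrightarrow Z'$ over $\PP^1$ under which $\omega'$ pulls back to $\pm\omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $X$ degenerate to a normal toric variety $X_0$ with fan polytope $P'$. A reflexive power of the anticanonical sheaf of the total space restricts to a subsheaf of the corresponding reflexive power on $X_0$. By semicontinuity, $h^0(X_0,-jK_{X_0})\geq h^0(X,-jK_X)$ for all $j$. The left side counts the lattice points of $j(P')^*$, so $\deg P'\geq(-K_X)^3$. Theorem~\ref{thm:main} and Lemma~\ref{lem:basic} give $L'\cong L$. By Theorem~\ref{thm:old}, $L\cong\Pic(X)^\vee$.
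\end{proof}

\subsection{Further directions}

We have not proved Conjecture~\ref{conj} for the 42 families of higher Picard rank outside $\mathcal S$.
\begin{enumerate}
\item For 33 of them $H^3(X,\QQ)\ne0$, so the standard model has reducible fibres \cite{CP}. These fibres are not du Val. Lemmas~\ref{lem:gen} and~\ref{lem:wall} would need replacements which control the degeneration there.
\item Families 3.5, 3.8, 4.13, 5.1 and 6.1--10.1 have $H^3(X,\QQ)=0$ but no small toric degeneration. For them one needs a different construction of the K\"ahler torus. For 6.1--10.1 one must also treat singular fibres beyond those of Lemma~\ref{lem:local}.
\end{enumerate}

\appendix

\section{Singular values of the standard models}\label{app}

The polynomials below are the equations of the quartic pencils in \cite[Appendices B--E]{DHKOP}, divided by the product of the four homogeneous coordinates. We write $\ell=x+y+z$ and $\bx=x^{-1}$, and similarly $\by,\bz$. The symbol $\zeta$ runs over the three cube roots of unity.

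An entry $[\,Q(u);\ (x,y,z)\,]$ stands for the values of $\p$ at the critical points $(x,y,z)$, where $u$ runs over the roots of $Q$. The entries were found by elimination and can be checked by substitution. Each $Q$ is irreducible over $\QQ$, as one checks by reducing modulo $2$ and $3$ and comparing coefficients.

Within each row the listed values are distinct. For a fixed $Q$, the roots with equal values form blocks of one size. This size is odd, because $\p$ separates the real roots. For the degrees which occur, the only possibilities besides blocks of size one are one or two blocks. These are excluded by inspection for the cubics. For the other degrees they are excluded because a fibre has at most $\rho(X)$ isolated singular points. Different entries in one row define different number fields.

\subsection{Families with trivial $W$}

For 2.22, 2.30, 3.15, 3.18 and 3.22 we list $2\rho(X)+1$ irrational values. In the other cases we list $2\rho(X)+2$ values. Starred values are explained in Subsection~\ref{app:boundary}.

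{\small\renewcommand{\arraystretch}{1.5}
\begin{longtable}{|c|>{\raggedright\arraybackslash}p{0.33\textwidth}|>{\raggedright\arraybackslash}p{0.54\textwidth}|}
\hline
No.&$\p$&singular values\\ \hline\hline\endhead
2.20&$\ell+xz\by+y\bz+y\bx+y\bx\bz+\bx+\by+\bz+\bx\bz$&$[u^6+u^4-u^2-2u-1;\ (u,\frac{u^2(1-u^3)}{(u+1)(u^3-u-1)},u)]$\\ \hline
2.22&$\ell+xz\by+y\bx+\bx+\by+\bz+\bx\bz$&$[u^5+2u^4-u^3-2u^2-2;\ (\frac{u+1}{u^2+u-1},\frac xu,(1+\bx)(xy-1))]$\\ \hline
2.24&$\ell+xy\bz+x\bz+y\bx+z\by+\bx+\by$&$3\pm4\sqrt2$; $3\zeta\pm2i$ with $\zeta\ne1$\\ \hline
2.26&$\ell+y\bx+x\by\bz+\bx+\by+\bz$&$[u^6+2u^5+u^4-2u^2-2u-1;\ (u,\frac1u,\frac{u^4}{1+u-u^3})]$\\ \hline
2.27&$\ell+x\bz+\bx+\by\bz+\bx\by$&$[u^3-u-1;\ (1,u,u)]$; $[u^3+u-1;\ (-1,u,u)]$\\ \hline
2.29&$\ell+x\bz+y\bz+\bx+\by$&$[u^4+u^3-4;\ (\frac{u^2}2,\frac{u^2}2,u)]$; $-1^*$; $0^*$\\ \hline
2.30&$x+y\bx+z\bx+x\by\bz+\by+\bz$&$[u^5+2u^4+u^3-u-2;\ (u^3+u^2,u^2+u,u^2+u)]$\\ \hline
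2.31&$\ell+x\by+\bx+\by\bz$&$[u^6+u^4-2u^3-2u+1;\ (u^4-u,u^2,\frac1u)]$\\ \hline
2.33&$\ell+x\bz+\bx\by$&$[u^3+u^2-1;\ (u^2,\frac1u,u)]$; $[u^3+u^2+1;\ (u^2,-\frac1u,u)]$\\ \hline
2.34&$\ell+\bx+\by\bz$&$3\zeta\pm2$\\ \hline
2.35&$\ell+x\by\bz+\bx$&$[u^6+u^4-1;\ (u^3,u,u)]$\\ \hline
2.36&$\ell+x^2\by\bz+\bx$&$[u^6+2u^5-1;\ (u^3,u^2,u^2)]$\\ \hline
3.12&$\ell+xy\bz+y\bz+z\by+z\bx+\bx+\by+\bz$&$[u^4+2u^3-u-1;\ (1,u^2,u)]$; $[u^4-u-1;\ (-1,u^2,u)]$\\ \hline
3.15&$\ell+x\bz+z\by+z\bx\by+\bx+\by+\bz$&$[4u^4(1+u^2)-(1+u)(1-u^2)^3;\ (\frac{2u}{1+u^2},\frac{2u^2(1+u^2)}{(1-u^2)^2},\frac{2u^2}{1-u^2})]$\\ \hline
3.16&$\ell+y\bz+x\by+y\bx\bz+\bx+\by$&$[u^8+2u^7+u^6+2u^5+u^4+2u^3-1;$ $(\frac{u^3(u+1)^2}{1-u^3},u^2(1+\bx),u(1+\bx))]$\\ \hline
3.18&$\ell+x\bz+y\bz+x\by+\bx+\by$&$[u^7-3u^5-2u^4-u^3-5u+2;\ (\frac2{u^2-1},z^2-x,\frac{2u}{u^2-1})]$\\ \hline
3.21&$\ell+z\by+z\bx\by+\bx+\by+\bz$&$[u^2(u+1)^2(u^4-1)+1;\ (\frac{u^3}{1-u^2-u^3},\frac1u,u)]$\\ \hline
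3.22&$\ell+z\bx+\bx+\by\bz+\bx\by\bz$&$[(u+2)(u^3-1)^2-u;\ (\frac1{u^3-1},u^2,\frac1u)]$\\ \hline
3.23&$\ell+z\bx+\bx+\by\bz+\bx\by$&$[u^8+2u^6-2u^5+u^4+2u^3+2u-1;$ $(\frac{1+u^2+u^4}{1-u^2-u^4},\frac1{u^2x(x+1)},ux)]$\\ \hline
3.24&$\ell+y\bx+\bx+\by+\bx\by\bz$&$[u^8-2u^5-1;\ (\frac{u^2(u+1)(u^3-1)}{1+u^2},\frac x{u^2},\frac ux)]$\\ \hline
3.26&$\ell+y\bx+\bx+\by\bz$&$[u^8-2u^5-2u^3+u^2+1;\ (\frac{u^3}{1-u^3},u^2,\frac1u)]$\\ \hline
3.28&$\ell+x\bz+\bx+\by$&$[u^4+u^3-1;\ (u^2,\pm1,u)]$\\ \hline
3.29&$\ell+y\bx+\bx+\bx\by\bz$&$[(u-1)^3(u+1)^5-u(u+2)^3;\ (u,\frac{u^2-1}{u+2},y(1+\bx))]$\\ \hline
3.30&$\ell+y\bz+x\by+\bx$&$[u^4(u+1)^2(u^2+1)-1;\ (u^4+u^3,u^2,u)]$\\ \hline
4.5&$\ell+y\bz+y\bx+z\by+\bx+\by+\bz$&$[(1+u^2)D^2-u^8;\ (u^4/D,u^2,u)]$, $D=1+u-u^3-u^4$\\ \hline
4.9&$\ell+y\bx+\bx+\by+\by\bz$&$[(1+u^2)D^2-u^8;\ (u^4/D,u^2,\frac1u)]$, $D=1+u-u^4$\\ \hline
4.11&$\ell+y\bx+\bx+\by+\bx\bz$&$[(1+u^2)D^2-u^8;\ (u^{-2},D/u^4,u)]$, $D=1-u^3-u^4$\\ \hline
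\end{longtable}}

\subsection{Families with nontrivial $W$}

The third column gives the image of $(x,y,z)$ under a monomial symmetry. It generates $W$ except for Family 4.6. For 3.19 we list five irrational values, and for 4.3 and 4.8 we list seven values. In the other cases we list $2\rho^W+2$ values.

{\small\renewcommand{\arraystretch}{1.5}
\begin{longtable}{|c|>{\raggedright\arraybackslash}p{0.31\textwidth}|c|c|>{\raggedright\arraybackslash}p{0.38\textwidth}|}
\hline
No.&$\p$&symmetry&$\rho^W$&singular values\\ \hline\hline\endhead
2.21&$\ell+x\bz+y\bz+x\by+y\bx+z\by+\bx+\bz$&$(y\bz,x\bz,\bz)$&1&$4\pm4\sqrt2$; $-5$; $-1^*$\\ \hline
2.32&$\ell+\bx+\by+\bx\by\bz$&$(y,x,z)$&1&$\pm4\sqrt2$; $\pm2i$\\ \hline
3.10&$\ell+xy\bz+x\bz+z\by+z\bx+z\bx\by+\bx+\by+\bz$&$(z\bx\by,\bz,\by)$&2&$[2u^3-2u-1;\ (\frac1u,u,\frac1u)]$; $1$; $-3^*$; $-2^*$\\ \hline
3.13&$\ell+y\bz+x\by+z\bx+\bx+\by+\bz$&$(y,z,x)$&1&$9$; $-3$; $-2\pm2i$\\ \hline
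3.17&$\ell+z\by+y\bx\bz+\bx+\by+\bx\bz$&$(x,\by,z\by)$&2&$[(u^2-1)^2-4u;\ (u,1,\frac2{u^2-1})]$; $0$; $-4$\\ \hline
3.19&$\ell+z\bx+x\by\bz+\bx+\by\bz$&$(\bx,y,z\bx)$&2&$2+3\sqrt[3]4\,\zeta$; $-2\pm2i$\\ \hline
3.20&$\ell+y\bx+x\by\bz+\bx+\by$&$(\by,\bx,z)$&2&$7$; $-1$; $-4\pm2i$; $-1\pm2i$\\ \hline
3.25&$\ell+x\bz+\bx+\bx\by$&$(\bx,z,y)$&2&$6$; $1$; $-2$; $-3$; $-2\pm4i$\\ \hline
3.27&$\ell+\bx+\by+\bz$&$(y,z,x)$&1&$\pm6$; $\pm2$\\ \hline
3.31&$\ell+x\bz+x\by+\bx$&$(x,z,y)$&2&$[u^4+2u^3-1;\ (u^2,u,u)]$; $\pm2$\\ \hline
4.3&$\ell+y\bz+y\bx+z\by+z\bx+\bx+\by+\bz$&$(x,z,y)$&3&$[(u+1)(u^2-1)^2-4u;$ $(u,\frac{u^2-1}2,\frac{u^2-1}2)]$; $0$; $b_*=-4$\\ \hline
4.4&$\ell+x\bz+y\bz+x\by+y\bx+\bx+\by$&$(y,x,z)$&3&$[u^4+u^3-4;\ (\frac{u^2}2,\frac{u^2}2,u)]$; $-3\pm2i$; $-3^*$; $-2^*$\\ \hline
4.6&$\ell+z\by+\bx+\by+\bz+\bx\bz+\bx\by$&$(y,x,\bz)$&2&$\frac52(1\pm\sqrt5)$; $3\zeta-2$; $-3^*$\\ \hline
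4.7&$\ell+z\by+\bx+\by+\bz+\bx\bz$&$(y,x,\bz)$&2&$2\pm4\sqrt2$; $\frac12\bigl(-3\pm\sqrt{13\pm16\sqrt2}\bigr)$ with independent signs\\ \hline
4.8&$\ell+z\by+z\bx+\bx+\by+\bz$&$(y,x,z)$&3&$[(u+2)(u^2-1)^2-u;\ (u,u,u^2-1)]$; $2$; $b_*=-2$\\ \hline
4.10&$\ell+y\bx+\bx+\by+\bz$&$(\by,\bx,z)$&3&$[u^3+u^2-1;\ (\frac1u,u,\pm1)]$; $1$; $-3$\\ \hline
4.12&$\ell+y\bx+y\bx\bz+\bx+\by$&$(\by,\bx,z)$&3&$\frac12(1\pm5\sqrt5)$; $-5$; $3\zeta$; $-1\pm2i$\\ \hline
5.2&$\ell+x\bz+x\by+y\bx+\bx+\by$&$(x,x\by,z)$&4&$[u^4+2u^3-u-1;\ (u^2,u,u)]$; $[u^4+u-1;\ (u^2,-u,u)]$; $-2\pm2i$\\ \hline
5.3&$\ell+y\bz+z\by+\bx+\by+\bz$&$(x,z,z\by)$&2&$8,4$ (one node); $0,-4$ (three nodes); $-1,-5$ (two nodes)\\ \hline
\end{longtable}}

For Family 4.6, put $\sigma=z+\bx$. The deformations of $\p$ are
\[
\p_a=\sigma+\frac{\sigma+a_3}{y}+a_4y+a_1x+\frac{a_2}z\Bigl(1+\frac1{a_3x}\Bigr).
\]
The birational substitution which fixes $y$ and $\sigma$ and multiplies $xz$ by $a_2/a_1$ interchanges $a_1$ and $a_2$. Together with the monomial symmetry in the table, it generates $W\cong S_3$.

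\subsection{Critical points outside the torus}\label{app:boundary}

Let $u$ and $w$ be the binomial factors of a parallelogram facet of $P$. For a suitable monomial $s$, we have
\[
\p=uw/s+q_0(u,w)+s\,q_1(u,w)+O(s^2).
\]
The substitution $u=su'$ gives a chart of $Z$ for a suitable order of the blow-ups. The order does not affect the monodromy. In this chart, $\p$ has a critical point on $s=w=0$ exactly when $q_1=\partial_uq_0\,\partial_wq_0$ at the origin. Its critical value is then $q_0(0,0)$. The starred values arise in this way from the following facet polynomials.
\[
\begin{array}{c|l}
2.21&(x+z)(\bx\bz+\by)\\
2.29,\ 4.4&(x+y)(1+\bz),\quad(x+y)(\bz+\bx\by)\\
3.10&(x+z)(1+y\bz),\quad(x+z)(y\bz+\bx\bz)\\
4.6&(z+\bx)(1+\by)
\end{array}
\]
For Family 4.3, take $y=1/s$, $z=(w-1)/s$ and $\bx=su'-1$. For Family 4.8, take $x=s$, $y=s(w-1)$ and $z=su'-1$. Then, respectively,
\[
\p+4=w\Bigl(u'-\frac{s+w}{1-w}\Bigr)-\frac{s^2u'^2}{1-su'},\qquad
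\p+2=w\Bigl(s-\frac{u'}{1-w}\Bigr)-\frac{s^2u'^2}{1-su'} .
\]
Both functions have a singular point of type $A_3$ at the origin.

\end{document}
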